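\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Mat}{\mathsf{M}}
\newcommand{\mult}[1]{\mathcal{M}(#1)}
\newcommand{\corona}[1]{\mathcal{Q}(#1)}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{propo}[theor]{Proposition}
\newtheorem{corol}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{notat}[theor]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Full extensions and ordered $K$-theory]{A short proof of the $K$-theoretical test for fullness of an extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
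Eilers, Restorff and Ruiz characterized fullness of an extension
\[
0\to\I\to\A\to\A/\I\to 0
\]
of real rank zero, under suitable regularity hypotheses, by the conditions that it is stenotic and that its subextensions are $K$-lexicographic. We give a short proof of their theorem in its full generality. The order on $K_0$ is found from half exactness, by correcting a lifted projection with two projections from the ideal. No partial isometry is lifted, and no stability theorem for hereditary subalgebras is needed.
\end{abstract}

\maketitle

\section{Introduction}

Consider an extension of $C^*$-algebras
\[
\ee: 0\to\I\to\A\to\A/\I\to 0 .
\]
One says that $\ee$ is \emph{full} when its Busby map sends each nonzero element of $\A/\I$ to an element generating the corona algebra of $\I$ as an ideal. For separable algebras with $\I$ stable and satisfying the corona factorization property, Kucerovsky and Ng (\cite{KN}) showed that a full extension is purely large in the sense of Elliott and Kucerovsky (\cite{EK}). This is how fullness enters the classification of non-simple $C^*$-algebras, for instance in \cite{ERRshift}.

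In \cite[Theorem~3.19]{ERR}, Eilers, Restorff and Ruiz gave a test for fullness in real rank zero. It is phrased in terms of stenosis and lexicographic order, notions going back to Goodearl and Handelman (\cite{GH}) and to Handelman (\cite{Ha}). The purpose of this note is to give a simpler proof of that result, which appears below as Theorem~\ref{t:main} with its original hypotheses and conclusion. We pass through the following condition:
\begin{quote}
\emph{every projection in $\I$ is subequivalent to every projection in $\A\setminus\I$.}
\end{quote}

The proof is shortened in two places. \textbf{First}, to find the positive cone of $K_0$, the argument in \cite{ERR} writes a class as a difference of projections, lifts a subequivalence from the quotient by a perturbation lemma, and completes the lifted partial isometry in the multiplier algebra. This is done once for finite quotients, and again for infinite ones in order to lift proper infiniteness. We lift only projections. By half exactness the given class differs from that of a lifted projection by $[e]-[f]$, with $e$ and $f$ from the ideal, and the condition above lets us add a copy of $e$ and remove a copy of $f$. This is Lemma~\ref{l:correct}, and it serves both cases. \textbf{Second}, to obtain fullness, \cite{ERR} shows that $p\I p$ is full in $\I$, proves it stable by the theorem of Hjelmborg and R{\o}rdam (\cite{HR}), and applies a theorem of Brown (\cite[Theorem~4.23]{Br88}). We replace these steps by one strictly convergent sum. The only outside results used in the proof are the basic facts about real rank zero and $K_0$ listed in Section~2.

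Several ingredients have precedents. The condition above is the form for projections of the description of pure largeness by Cuntz comparison, which is due to Carri\'on, Gabe, Schafhauser, Tikuisis and White and appears in the paper of Bouwen and Gabe (\cite[Definition~4.8 and Proposition~4.14]{BG}). In view of this and \cite{KN}, we claim no novelty for the statement of Proposition~\ref{p:compare}, but we prove it directly. The compression by an isometry in that proof is also used in \cite[Lemma~3.3]{ERR} and \cite[Section~2]{BG}, and strict sums of partial isometries are a standard device (cf.\ \cite{Br77}, \cite{HR}). Stenosis of purely large extensions is noted by Evington (\cite{Ev}). Half exactness is combined with lifting of projections by An and Liu (\cite{AL}) for unital extensions of stable rank one, and a subtraction of rank-one projections like the one in Lemma~\ref{l:correct} occurs in \cite{AT}. Lemma~\ref{l:K0}(P) is due to Cuntz (\cite{Cu}). Finally, the use of weak cancellation at the end of the proof is taken from \cite{ERR}.

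\section{Preliminaries}

Ideals are norm closed and two-sided. We write $\K$ for the compact operators, $\mult{\I}$ for the multiplier algebra of $\I$, and $\corona{\I}=\mult{\I}/\I$.

\begin{notat}
For an ideal $\I$ of $\A$, let $\sigma:\A\to\mult{\I}$ be the canonical homomorphism and $\tau:\A/\I\to\corona{\I}$ the Busby map. For any ideal $\D\supseteq\I$ of $\A$ we write
\[
\ee_\D: 0\to\I\xrightarrow{\ \iota\ }\D\xrightarrow{\ \pi\ }\D/\I\to 0 .
\]
Homomorphisms are applied to matrices entrywise.
\end{notat}

A \emph{projection over} $\B$ is a projection in some $\Mat_n(\B)$, and we enlarge matrices by zeros when convenient. We write $p\sim q$ for Murray--von Neumann equivalence, and $p\lesssim q$ if $v^*v=p$ and $vv^*\le q$ for some matrix $v$ over $\B$. If $p$ lies over an ideal, then so does $v=vp$. An element of $\B$, or a matrix over $\B$, is \emph{norm-full in $\B$} if its entries generate $\B$ as an ideal. If $u$ is a norm-full projection, then every projection over $\B$ is subequivalent to some $u\oplus\dots\oplus u$. We set
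\begin{align*}
K_0(\B)_+&=\{[p] : p\text{ is a projection over }\B\},\\
K_0(\B)_{++}&=\{[p] : p\in\B\text{ is a norm-full projection}\}.
\end{align*}

We use the following standard facts, mostly without comment.
\begin{itemize}
\item Real rank zero passes to hereditary subalgebras, quotients, matrix algebras and stabilizations. A separable algebra of real rank zero has an increasing sequence of projections as an approximate identity. In an algebra of real rank zero, projections lift from every quotient (\cite[Sections~2 and~3]{BP}). In particular, every ideal is generated by its projections.
\item $K_0$ is half exact. If $\B$ has an increasing approximate identity of projections, then $K_0(\B)$ is the Grothendieck group of the monoid of equivalence classes of projections over $\B$ (\cite[Section~5]{Bl}).
\end{itemize}

\begin{defin}
A $C^*$-algebra $\B$ has \emph{cancellation of projections} if $p\oplus r\sim q\oplus r$ implies $p\sim q$ for projections over $\B$. A projection $u$ is \emph{properly infinite} if $u\oplus u\lesssim u$.
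\end{defin}

\begin{lemma}\label{l:K0}
Let $\B\neq0$ be a separable $C^*$-algebra of real rank zero.
\begin{itemize}
\item[(F)] If $\B$ has cancellation of projections, then projections over $\B$ with the same class are equivalent, and $K_0(\B)_+\ne K_0(\B)$.
\item[(P)] If $u\in\B$ is a norm-full properly infinite projection, then every element of $K_0(\B)$ is the class of a norm-full projection $r\le u$ with $r\neq u$. In particular $K_0(\B)=K_0(\B)_+=K_0(\B)_{++}$.
\end{itemize}
\end{lemma}

\begin{proof}
(F) The first claim holds because $K_0(\B)$ is the Grothendieck group. If $p\ne0$, then $-[p]$ is not positive, since $[p\oplus q]=0$ would give $p\oplus q\sim 0$.

(P) Every projection over $\B$ is subequivalent to $u$. Given a class $[a]-[b]$, choose $c$ with $u\sim u\oplus u\oplus b\oplus c$. Then $[a]-[b]=[a\oplus u\oplus c]$. Since $(a\oplus u\oplus c)\oplus u\lesssim u$, the norm-full projection $a\oplus u\oplus c$ is equivalent to a proper subprojection of $u$.
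\end{proof}

\section{Full extensions and ordered $K$-theory}

We recall the terminology of \cite{ERR}.

\begin{defin}
The extension $\ee$ is \emph{full} if $\tau(b)$ is norm-full in $\corona{\I}$ whenever $0\ne b\in\A/\I$. It is \emph{stenotic} if each ideal of $\A$ either contains $\I$ or is contained in $\I$.
\end{defin}

\begin{defin}\label{d:lex}
The extension $\ee_\D$ is \emph{$K$-lexicographic} if the following two statements hold.
\begin{itemize}
\item[(1)] If $K_0(\D/\I)_+\neq K_0(\D/\I)$, then
\begin{equation}\label{e:lex}
K_0(\D)_+=\pi_*^{-1}\bigl(K_0(\D/\I)_+\setminus\{0\}\bigr)\sqcup\iota_*\bigl(K_0(\I)_+\bigr).
\end{equation}
\item[(2)] If $K_0(\D/\I)=K_0(\D/\I)_+=K_0(\D/\I)_{++}$, then
\begin{equation}\label{e:inf}
K_0(\D)=K_0(\D)_+=K_0(\D)_{++}.
\end{equation}
\end{itemize}
\end{defin}

\begin{defin}
The algebra $\I$ has the \emph{corona factorization property} if all norm-full projections in $\mult{\I\otimes\K}$ are equivalent to the unit.
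\end{defin}

For the rest of this section, $\A$ is separable of real rank zero, and $\I$ is a stable ideal with the corona factorization property. All statements are trivial for $\I=0$, so we take $\I\neq 0$.

\begin{propo}\label{p:compare}
The following are equivalent.
\begin{itemize}
\item[(a)] $\ee$ is full.
\item[(b)] $e\lesssim p$ whenever $e$ is a projection over $\I$ and $p$ is a projection over $\A$ but not over $\I$.
\item[(c)] $e\lesssim p$ for all projections $e\in\I$ and $p\in\A\setminus\I$.
\end{itemize}
\end{propo}

\begin{proof}
(a)$\Rightarrow$(b). Say $e,p\in\Mat_n(\A)$, and let $\J$ be the ideal of $\mult{\I}$ generated by the entries of $\sigma(p)$. Some entry of $p$ is outside $\I$, so fullness gives $1=j+d$ with $j\in\J$ and $d\in\I$. There is an isometry $t\in\mult{\I}$ with $\|t^*dt\|<1$: identify $\I$ with $\I\otimes\K$ and take a high power of $1\otimes S$, where $S$ is the unilateral shift. Then $t^*jt=1-t^*dt$ is invertible, so $\J=\mult{\I}$. Thus $\sigma(p)$ is norm-full in $\Mat_n(\mult{\I})\cong\mult{\I\otimes\K}$, and hence $\sigma(p)=ww^*$ for an isometry $w$. Now $v=we\in\Mat_n(\I)$ satisfies $v^*v=e$ and $pv=v$.

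(b)$\Rightarrow$(c) is clear.

(c)$\Rightarrow$(a). The ideal generated by any $a\in\A\setminus\I$ contains a projection $p\notin\I$. It suffices to find $s\in\mult{\I}$ with $s^*\sigma(p)s=1$, for then $\sigma(a)$ is norm-full in $\mult{\I}$.

Let $0=u_0\le u_1\le\cdots$ be an approximate identity of projections for $\I$. We choose projections $p=p_0\ge p_1\ge\cdots$ in $\A\setminus\I$ and elements $v_n\in\I$ such that
\[
v_n^*v_n=u_n-u_{n-1},\qquad v_nv_n^*\le p_{n-1}-p_n,\qquad \|p_nu_n\|<1/n .
\]
Given $p_{n-1}$, condition (c) provides $v_n$ with $v_n^*v_n=u_n-u_{n-1}$ and $v_nv_n^*\le p_{n-1}$. Put $q=p_{n-1}-v_nv_n^*$. The algebra $q\I q$ contains $qu_nq$ and has an approximate identity of projections, so $\|(q-h)u_n\|<1/n$ for some projection $h\in q\I q$. Put $p_n=q-h$, which equals $p$ modulo $\I$.

For $1\le k<l$, the sum $w=v_{k+1}+\dots+v_l$ satisfies $w^*w=u_l-u_k$ and $ww^*\le p_k$. Hence for $x\in\I$,
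\[
\|wx\|\le\|x-u_kx\|,\qquad \|w^*x\|\le\|p_kx\|\le\|x-u_kx\|+\|x\|/k .
\]
So $\sum_nv_n$ converges strictly to some $s\in\mult{\I}$. The partial sums are contractions, so $s^*s=\lim_n u_n=1$. Also $\sigma(p)s=s$, since $pv_n=v_n$ for all $n$.
\end{proof}

The next lemma is the key step in finding the order on $K_0$.

\begin{lemma}\label{l:correct}
Suppose $\ee$ is full and $\D\supseteq\I$ is an ideal of $\A$. Let $r\le p$ be projections over $\D$ with $\pi(r)\ne0$ and $\pi(p-r)\neq0$. Then every $x\in K_0(\D)$ with $\pi_*(x)=[\pi(r)]$ is the class of a projection $q\le p$ with $\pi(q)=\pi(r)$.
\end{lemma}

\begin{proof}
By half exactness, $x=[r]+[e]-[f]$ for projections $e,f$ over $\I$. By Proposition~\ref{p:compare}, there are projections $e',f'$ over $\I$ with $e\sim e'\le p-r$ and $f\sim f'\le r$. Take $q=r-f'+e'$.
\end{proof}

Let $\D\supsetneq\I$ be an ideal of $\A$. We say that $\D$ is \emph{of type} (F) if $\D/\I$ has cancellation of projections, and \emph{of type} (P) if $\D/\I$ has a norm-full properly infinite projection. By Lemma~\ref{l:K0}, being $K$-lexicographic means exactly \eqref{e:lex} in type (F) and exactly \eqref{e:inf} in type (P). We also note that if $\ee$ is stenotic and $q$ is a projection over $\D$, then
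\begin{equation}\label{e:full}
\pi(q)\text{ norm-full in }\D/\I\quad\Longrightarrow\quad q\text{ norm-full in }\D .
\end{equation}
Indeed, the ideal generated by $q$ maps onto $\D/\I\ne0$, so it contains $\I$ by stenosis, and therefore equals $\D$.

\begin{propo}\label{p:necessary}
If $\ee$ is full, then $\ee$ is stenotic, and $\ee_\D$ is $K$-lexicographic for every ideal $\D\supsetneq\I$ of type {\rm(F)} or {\rm(P)}.
\end{propo}

\begin{proof}
An ideal not contained in $\I$ contains a projection outside $\I$. By Proposition~\ref{p:compare} it then contains all projections of $\I$, and so it contains $\I$. Thus $\ee$ is stenotic.

Suppose $\D$ is of type (F). A projection $q$ over $\D$ either lies over $\I$ or has $[\pi(q)]\ne0$, by Lemma~\ref{l:K0}(F). This gives the inclusion $\subseteq$ in \eqref{e:lex}. For the other inclusion, $\iota_*$ is positive, so we need only consider $x$ with $\pi_*(x)$ positive and nonzero. Lifting a projection, write $\pi_*(x)=[\pi(r)]$. Lemma~\ref{l:correct}, applied to $r\oplus0\le r\oplus r$, shows that $x$ is positive.

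Suppose $\D$ is of type (P). Lift a norm-full properly infinite projection of $\D/\I$ to a projection $p\in\D$, and let $x\in K_0(\D)$. By Lemma~\ref{l:K0}(P), $\pi_*(x)$ is the class of a norm-full proper subprojection of $\pi(p)$, which lifts to a projection $r\in p\D p$. Lemma~\ref{l:correct} gives $x=[q]$ with $q\in p\D p$ and $\pi(q)=\pi(r)$. By \eqref{e:full}, $q$ is norm-full in $\D$. This proves \eqref{e:inf}.
\end{proof}

One more hypothesis enters the converse. It holds for graph $C^*$-algebras (\cite{AMP}), but An, Gong and Liu (\cite{AGL}) have recently given examples of real rank zero in which it fails.

\begin{defin}
The algebra $\A$ has \emph{stable weak cancellation} if, for every $n$, two projections in $\Mat_n(\A)$ are equivalent as soon as they generate the same ideal and have the same class in $K_0$ of that ideal.
\end{defin}

\begin{theor}[Eilers, Restorff and Ruiz]\label{t:main}
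Let $\A$ be a separable $C^*$-algebra of real rank zero with stable weak cancellation, and let $\I$ be a stable ideal of $\A$ with the corona factorization property. Assume that for each ideal $\D\supsetneq\I$ of $\A$, the quotient $\D/\I$ has cancellation of projections or contains a norm-full properly infinite projection. Then
\[
\ee:0\to\I\to\A\to\A/\I\to0
\]
is full if and only if it is stenotic and
\[
\ee_\D:0\to\I\to\D\to\D/\I\to0
\]
is $K$-lexicographic for each ideal $\D\supsetneq\I$ of $\A$.
\end{theor}

\begin{proof}
Necessity is Proposition~\ref{p:necessary}. For sufficiency we check condition (c) of Proposition~\ref{p:compare}. Let $e\in\I$ and $p\in\A\setminus\I$ be projections, and let $\D$ be the ideal generated by $p$. By stenosis, $\D\supsetneq\I$.

We claim that $[p]-[e]=[q]$ in $K_0(\D)$ for a norm-full projection $q$ over $\D$. In type (P) this is \eqref{e:inf}. In type (F) we have $\pi_*([p]-[e])=[\pi(p)]\neq0$, so \eqref{e:lex} gives a projection $q$ over $\D$ with $[q]=[p]-[e]$. Then $\pi(q)\sim\pi(p)$ by Lemma~\ref{l:K0}(F), and $q$ is norm-full by \eqref{e:full}.

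Now $p$ and $e\oplus q$ both generate $\D$ and have the same class in $K_0(\D)$. By stable weak cancellation $p\sim e\oplus q$, and hence $e\lesssim p$.
\end{proof}

\section{Applications}

Proposition~\ref{p:compare} also gives quick proofs of two corollaries in \cite{ERR}, with fewer conditions. The first is \cite[Corollary~3.20]{ERR} with stenosis omitted.

\begin{corol}
Let $\A$ be separable, of real rank zero and stable rank one, and let $\I\ne\A$ be a stable ideal with the corona factorization property. Then $\ee$ is full if and only if it is $K$-lexicographic.
\end{corol}

\begin{proof}
Both $\A$ and $\A/\I$ have stable rank one, and hence cancellation of projections (\cite[Section~6.5]{Bl}). Necessity is Proposition~\ref{p:necessary} with $\D=\A$. Conversely, let $e\in\I$ and $p\in\A\setminus\I$ be projections. By \eqref{e:lex}, $[p]-[e]=[q]$ for a projection $q$ over $\A$. Cancellation gives $p\sim e\oplus q$, and Proposition~\ref{p:compare} applies.
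\end{proof}

The second is \cite[Corollary~3.24]{ERR} without weak cancellation and without any assumption on the quotients $\D/\I$.

\begin{corol}
Let $\A$ be separable of real rank zero, and let $\I$ be a stable ideal with the corona factorization property. Then $\ee$ is full if and only if
\[
\ee^s:0\to\I\otimes\K\to\A\otimes\K\to(\A/\I)\otimes\K\to0
\]
is full.
\end{corol}

\begin{proof}
Every projection in $\A\otimes\K$ is equivalent to a projection over $\A$. So condition (c) of Proposition~\ref{p:compare} for $\ee^s$ is the same as condition (b) for $\ee$.
\end{proof}

\end{document}
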